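\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title[Delaunay solutions by minimization]{Delaunay solutions of the Cahn-Hilliard equation by minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hern\'andez and Kowalczyk: every Delaunay unduloid in $\R^d$ is the limiting interface of periodic, rotationally symmetric solutions of the stationary Cahn-Hilliard equation. We regard the axial variable as time and minimize an action whose duration is left free. No linearized operator is inverted, and no nondegeneracy of the surface is needed.
\end{abstract}

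\maketitle

\section{Introduction}

The Cahn-Hilliard equation
\[
u_t=-\Delta\big(\ve^2\Delta u+f(u)\big),\qquad f(u)=-F'(u),\quad F(u)=\tfrac14(1-u^2)^2,
\]
governs a mixture which splits into the phases $u\approx1$ and $u\approx-1$ across a layer of width $\ve$. We are concerned with the equilibria given by
\begin{equation}\label{CH}
\ve\Delta u+\frac1\ve f(u)=\ell_\ve\quad\text{in }\R^d,
\end{equation}
where $\ell_\ve$ is a constant.

The link between this equation and surfaces of constant mean curvature (CMC) goes back to the $\Gamma$-convergence results of Modica and Mortola \cite{MM}, \cite{M}. To produce solutions near a given surface is harder. Kohn and Sternberg \cite{KS} did so for isolated local minimizers of the perimeter. Pacard and Ritor\'e \cite{PR} treated nondegenerate minimal and CMC hypersurfaces of compact manifolds by an infinite dimensional Lyapunov-Schmidt reduction. For nondegenerate minimal submanifolds there is also a min-max proof by De Philippis and Pigati \cite{DP}, which relies on varifolds and on the convergence of the gradient flow to a Brakke flow.

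The surfaces considered here are the Delaunay unduloids $D_\tau\subset\R^d$, $d\ge3$, $\tau\in(0,\tau_*)$. They are the embedded, periodic, noncylindrical CMC hypersurfaces of revolution about the $x_d$-axis (see \cite{HY}). We scale them so that the sum of the principal curvatures is $1$, and call their period $2T_\tau$. Let $\Omega^+_\tau$ be the component of $\R^d\setminus D_\tau$ containing the axis, and $\Omega_\tau^-$ the other one. The following result is due to Hern\'andez and Kowalczyk \cite[Theorem 1.1]{HK}, who obtained it by refining the Lyapunov-Schmidt method. Solutions with several Delaunay ends were later built in \cite{KR}, and symmetry was studied in \cite{R}.

\begin{theorem}\label{main}
Let $d\geq 3$, $\tau\in(0,\tau_*)$ and $\ell_\ve=-\frac{\sqrt2}{3}\big(1-\frac29\ve^2\big)$. There is $\ve_\tau>0$ such that for every $\ve\in(0,\ve_\tau)$ equation \eqref{CH} has a smooth solution $u_{\tau,\ve}$ which is periodic in $x_d$ and invariant under rotations about the $x_d$-axis. As $\ve\to0$ its period tends to $2T_\tau$, and
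\[
u_{\tau,\ve}\to\pm1\quad\text{uniformly on compact subsets of }\Omega^\pm_\tau .
\]
\end{theorem}

\begin{remark}\rm
The statement in \cite{HK} reads $\ell_\ve=1+\mathcal O(\ve)$. This is a slip of normalization. The multiplier used in \cite[Section 2.3]{HK} is $-\frac12\int_\R (H')^2+\mathcal O(\ve)$ with $H(t)=\tanh(t/\sqrt2)$, that is $-\frac{\sqrt2}3+\mathcal O(\ve)$, as above.

The sign is in fact forced. For a periodic, rotationally symmetric solution $u(r,x_d)$, the mean over a period of $\frac\ve2(u_r^2-u_{x_d}^2)-\frac1\ve F(u)-\ell_\ve u$ is nonincreasing in $r$, its derivative being the mean of $-(d-2)\ve u_r^2/r$. Suppose the periods and $\ell_\ve$ stay bounded and $u$ converges as in the theorem. The maximum principle and interior estimates give $u=\pm1+\mathcal O(\ve)$ and $\nabla u=\mathcal O(1)$ locally in $\Omega_\tau^\pm$. Comparing a small and a large $r$ we get $-\ell_\ve\ge\ell_\ve+\mathcal O(\ve)$.

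The value $1$ is recovered by dilating and exchanging the phases: with $\lambda=\sqrt2/3$, the function $-u_{\tau,\ve/\lambda}(x/\lambda)$ solves \eqref{CH} with right hand side $1-\ve^2$.
\end{remark}

\begin{remark}\rm
The construction in \cite{HK} also gives information which is not part of the theorem stated there: an expansion of the solution near $D_\tau$, and a period exactly equal to $2T_\tau$. We do not recover these refinements.
\end{remark}

Let us describe the method and compare it with the earlier ones. With its period fixed, an unduloid is a saddle point of area minus volume. The approaches of \cite{PR}, \cite{HK}, \cite{DP} to saddle points all depend on controlling the kernel of the Jacobi operator. For unduloids this is a real issue, since the computations in \cite{KM} indicate that some of them are degenerate when $d=9$. If instead we fix the first integral of the CMC equation and free the period, then half a period of any unduloid becomes a \emph{minimizer}.

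Accordingly, we read \eqref{CH} as Newton's equation for the cross sections $u(\cdot,x_d)$, in the potential $-V$, where $V$ is the energy of a cross section. The set $\{V\le\beta\}$ falls into two parts, made of thin and of thick drops. We join them by a path which minimizes
\[
\int\big(\text{kinetic energy}+(V-\beta)_+\big)\,dx_d .
\]
Such a path starts and ends at rest, so its reflections form a periodic solution. This is the classical Maupertuis principle for brake orbits. Its use for elliptic equations is due to Alessio and Montecchiari. Their paper \cite{AM}, on $-\Delta u+u=|u|^{p-1}u$ and similar equations, is the closest to ours in method, and Lemma \ref{solution} follows its scheme.

What we add is a way to pass to the limit $\ve\to0$ by varying the level $\beta$. The derivative of the action in $\beta$ is minus the elapsed time. Struwe's monotonicity trick \cite{S} therefore gives, in one step, a minimizer and a sharp upper bound for its duration. The Modica-Mortola inequality, used at slightly lower levels, shows that no part of the minimizer is faster than the unduloid. Together these two facts identify the limit.

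Besides basic real analysis and interior elliptic regularity, we use only the sharp Sobolev inequality in $W^{1,1}$ and two properties of the symmetric decreasing rearrangement. They are stated where they are needed.

\section{Preliminaries}

\subsection{Delaunay surfaces and their cross sections}

Put $m=d-1$ and write $x=(x',z)\in\R^m\times\R$, $r=|x'|$. Integrals and norms on $\R^m$ refer to the measure $d\mu=dx'/|S^{m-1}|$, and $\|\cdot\|$ is the $L^2$ norm. The ball $B_\rho$ then has volume $M=\rho^m/m$ and perimeter
\[
\rho^{m-1}=I(M):=(mM)^{1-1/m}.
\]
The function $I(M)-M$ is strictly concave and vanishes at $0$ and at $m^{m-1}$. Let $b_*$ be its maximum, attained at $M_*$. For $\beta\in(0,b_*)$ it exceeds $\beta$ exactly on an interval $(M_-(\beta),M_+(\beta))$ containing $M_*$. We set
\[
s_\beta(M)=\Big(1-\frac{(M+\beta)^2}{I(M)^2}\Big)^{1/2}
\]
on this interval, $s_\beta=0$ elsewhere, and $c_0(\beta)=\int s_\beta\,dM$.

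We have $D_\tau=\{r=\rho(z)\}$, where $\rho$ is a positive, nonconstant, periodic solution of
\[
\frac{m-1}{\rho q}-\frac{\rho''}{q^3}=1,\qquad q=\sqrt{1+\rho'^2}.
\]
Let $M_\tau=\rho^m/m$. Multiplying by $\rho^{m-1}\rho'$ we find a constant $b$ such that
\begin{equation}\label{first}
I(M_\tau)/q=M_\tau+b .
\end{equation}
The minimum and the maximum of $M_\tau$ are distinct positive roots of $I(M)-M=b$. Hence $b\in(0,b_*)$ and these roots are $M_\pm:=M_\pm(b)$. After a translation $\rho$ is even, and $M_\tau$ increases from $M_-$ to $M_+$ on $[0,T_\tau]$. Let $\theta\colon[M_-,M_+]\to[0,T_\tau]$ be the inverse function. By \eqref{first},
\begin{equation}\label{theta}
s_b(M_\tau)=\frac{\rho'}{q}\quad\text{on }[0,T_\tau],\qquad \theta'(M)=\frac{M+b}{I(M)^2s_b(M)}=-\partial_\beta s_\beta(M)\big|_{\beta=b}.
\end{equation}
In particular $1/s_b$ is integrable on $(M_-,M_+)$. There $|s_\beta-s_b|\le|s_\beta^2-s_b^2|/s_b\le C|\beta-b|/s_b$, so by dominated convergence
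\begin{equation}\label{quot}
\frac{s_\beta-s_b}{b-\beta}\to\theta'\quad\text{in }L^1(M_-,M_+)\quad\text{as }\beta\to b .
\end{equation}
From now on $\tau$, and hence $b$, is fixed. We also fix $b_1\in(b,b_*)$ and consider only levels $\beta\in(0,b_1]$.

\subsection{A normal form of the equation}

We use the substitution which lies behind the explicit travelling front of the bistable cubic. Let
\[
a=\frac{\ve}{3\sqrt2},\qquad A=\sqrt{1-\frac{\ve^2}6},\qquad \delta=\frac{3\sqrt2\,\ve}{A},\qquad u=a+A(2v-1).
\]
Our choice of $\ell_\ve$ gives $u^3-u+\ve\ell_\ve=(u-a-A)(u-a+A)(u+2a)$. Hence, for $0\le v\le1$, equation \eqref{CH} is equivalent to
\begin{equation}\label{eqv}
\delta\Delta v=G'(v),\qquad G=\frac{\phi^2}{2\delta}-\Phi,\qquad \Phi(v)=3v^2-2v^3,\quad \phi(v)=\Phi'(v)=6v(1-v).
\end{equation}
On $[0,1]$ we have
\begin{equation}\label{Phi}
v^2\le\Phi\le3v^2,\qquad \Phi(1-\Phi)=v^2(1-v)^2(3-2v)(1+2v)\le\phi^2/9 .
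\end{equation}
Outside $[0,1]$ we extend $\phi$ by $0$ and $\Phi$ by constants, so that $G'$ is Lipschitz on $\R$. We always take $\ve$ so small that $\delta<1$.

\subsection{The energy of a cross section}

For $v\in L^2(\R^m)$ we write $w=\Phi(v)$ and define
\[
e(v)=\int\frac\delta2|\nabla v|^2+\frac{\phi(v)^2}{2\delta},\qquad M(v)=\int w,\qquad N(v)=\int w^2,\qquad V=e-M,
\]
with $e=\infty$ outside $H^1$. By \eqref{Phi},
\begin{equation}\label{MN}
0\le M-N=\int w(1-w)\le\delta e .
\end{equation}
Let $X\subset L^2(\R^m)$ be the closed convex set of radial, radially nonincreasing functions with values in $[0,1]$. The sublevel set $\{v\in X: V\le\beta\}$ is the union of
\[
X_-(\beta)=\{v\in X: V\le\beta,\ N\le M_*\},\qquad X_+(\beta)=\{v\in X: V\le\beta,\ N\ge M_*\}.
\]

\begin{lemma}\label{lsc}
If $v_j\in X$ and $v_j\rightharpoonup v$ in $L^2$, then $N(v_j)\to N(v)$ and $V(v)\le\liminf V(v_j)$.
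\end{lemma}

\begin{proof}
By Helly's selection theorem we may assume that $v_j\to v$ a.e. Monotonicity and the $L^2$ bound give $v_j^2\le\min(1,Cr^{-m})$. Since $\Phi(v_j)^2\le9v_j^4$, dominated convergence applies to $N$. Next, $V+N=\int\frac\delta2|\nabla v|^2+(G+\Phi^2)(v)$, and $G+\Phi^2\ge0$ by \eqref{Phi}. We conclude by Fatou's lemma and the lower semicontinuity of the Dirichlet integral.
\end{proof}

A \emph{path} of duration $T>0$ is a map $v\in H^1((0,T);L^2(\R^m))$ with values in $X$. We also view it as a function of $(x',z)$. Along a path $e,M,V$ are functions of $z$, and $M$ is absolutely continuous, with $M'=\int w_z$. We set
\[
k=\frac\delta2\|v_z\|^2,\qquad E=k+e,\qquad L_\beta=k+(V-\beta)_+,\qquad \cA_\beta(v)=\int_0^TL_\beta\,dz .
\]
The integrand of $E$ is at least $\phi(v)|\nabla_xv|=|\nabla_xw|$; this is the Modica-Mortola inequality. Integrating over a cross section we get, for a.e.\ $z$,
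\begin{equation}\label{MMineq}
E^2\ge\Big(\int|\nabla_{x'}w|\Big)^2+\Big(\int|w_z|\Big)^2 .
\end{equation}

\begin{lemma}\label{lower}
There is $\omega=\omega_\ve\to0$ such that, for $\ve$ small and all $\beta\in(0,b_1]$,
\begin{equation}\label{gap}
M\le M_-(\beta+\omega)\ \text{ on }X_-(\beta),\qquad M\ge M_+(\beta+\omega)\ \text{ on }X_+(\beta).
\end{equation}
Moreover, for fixed $\beta$, uniformly over all paths and all $z_1\le z_2$,
\begin{equation}\label{calib}
\int_{z_1}^{z_2}L_\beta\,dz\ge\Big|\int_{M(z_1)}^{M(z_2)}s_\beta\,dM\Big|-o(1)\qquad\text{as }\ve\to0 .
\end{equation}
\end{lemma}

\begin{proof}
In our normalization the sharp Sobolev inequality \cite{FF} for $0\le w\in W^{1,1}(\R^m)$ reads $\int|\nabla_{x'} w|\ge I\big(\int w^{m/(m-1)}\big)$. Since $w\le1$ and $m\ge2$, the right side is at least $I(N)$. By \eqref{MN} and the subadditivity of $I$,
\[
I(M)\le I(N)+I(\delta e)\le\int|\nabla_{x'}w|+I(\delta)(1+E).
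\]
Let $\omega=I(\delta)(1+m^{m-1}+b_*)$. Using \eqref{MMineq} and $E\le L_\beta+M+\beta$ we obtain
\begin{equation}\label{key}
\sqrt{I(M)^2+M'^2}\le(1+\omega)L_\beta+M+\beta+\omega\qquad\text{whenever }M\le m^{m-1}.
\end{equation}

Applied to a constant path with $V\le\beta$, this shows that $M$ lies outside $(M_-(\beta+\omega),M_+(\beta+\omega))$. On $X_+(\beta)$ we have $M\ge N\ge M_*$. On $X_-(\beta)$, \eqref{MN} gives $M\le M_*+\delta(M+b_*)$, so $M<M_+(b_1+\omega)\le M_+(\beta+\omega)$ for $\ve$ small. This proves \eqref{gap}.

Where $s_{\beta+\omega}(M)>0$, the Cauchy-Schwarz inequality bounds the left side of \eqref{key} from below by $M+\beta+\omega+s_{\beta+\omega}(M)|M'|$. Hence $(1+\omega)L_\beta\ge s_{\beta+\omega}(M)|M'|$ there, and trivially elsewhere. Since $s_{\beta+\omega}/(1+\omega)\to s_\beta$ in $L^1$, integration gives \eqref{calib}.
\end{proof}

\section{Delaunay solutions as paths of least action}

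\subsection{The minimization problem}

We call a path \emph{$\beta$-admissible} if it starts in $X_-(\beta)$ and ends in $X_+(\beta)$. Its duration is arbitrary. Let
\[
c_\ve(\beta)=\inf\{\cA_\beta(v): v\text{ is $\beta$-admissible}\}.
\]
As $\beta$ grows, the sets $X_\pm(\beta)$ grow and $L_\beta$ decreases. Thus $c_\ve$ is nonincreasing.

\begin{lemma}\label{value}
For each $\beta$ we have $c_\ve(\beta)\geq c_0(\beta)-o(1)$ as $\ve\to0$. Moreover $c_\ve(b)\to c_0(b)$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{gap} and \eqref{calib}. For the upper bound take $\rho$ and $q$ on $[0,T_\tau]$. For this proof only, extend them continuously to $[-\eta,T_\tau+\eta]$, with $\eta>0$ small, by $\rho'=1$ and $q=1$. The function $U(t)=(1+\exp(-6t))^{-1}$ satisfies $U'=\phi(U)$ and $\int_\R U'^2=1$. Consider the path
\[
v=U\Big(\frac{\rho(z)-r}{\delta q(z)}\Big).
\]
The change of variable $r=\rho-\delta qt$ shows that, uniformly in $z$ as $\ve\to0$,
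\[
k\to\rho^{m-1}\frac{\rho'^2}{2q},\qquad e\to\frac{\rho^{m-1}}2\Big(q+\frac1q\Big),\qquad M,N\to\frac{\rho^m}m .
\]
At the left end $\rho^m/m<M_-$ and at the right end $\rho^m/m>M_+$. At both ends $V\to\rho^{m-1}-\rho^m/m<b$, so $v$ is $b$-admissible for small $\ve$. On $[0,T_\tau]$ the limit of $V$ is at least $I(M_\tau)-M_\tau\ge b$. Hence, by \eqref{first} and \eqref{theta},
\[
L_b\to I(M_\tau)q-M_\tau-b=I(M_\tau)\rho'^2/q=s_b(M_\tau)M_\tau' .
\]
Therefore $\limsup c_\ve(b)\le c_0(b)+C\eta$, and $\eta$ is arbitrary.
\end{proof}

In the next two lemmas $\ve$ is fixed, and so small that \eqref{gap} holds and $c_\ve(b)<\infty$.

\begin{lemma}\label{exist}
If $c_\ve$ is differentiable at $\beta\in(b,b_1)$, then $c_\ve(\beta)$ is attained by a path of duration $T\le-c_\ve'(\beta)$ with $V>\beta$ on $(0,T)$.
\end{lemma}

\begin{proof}
The sets $X_\pm(\beta)$ are closed by Lemma \ref{lsc} and disjoint by \eqref{gap}. So an admissible path can be \emph{trimmed} at level $\beta$: we stop it when it first meets $X_+(\beta)$, and start it at its last earlier visit to $X_-(\beta)$. In between $V>\beta$.

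Let $\beta_j=\beta+1/j$. Take a $\beta$-admissible path with $\cA_\beta\le c_\ve(\beta)+j^{-2}$ and trim it at level $\beta_j$. The result $v_j$, of duration $T_j$, satisfies
\[
c_\ve(\beta_j)+T_j/j\le\cA_{\beta_j}(v_j)+T_j/j=\cA_\beta(v_j)\le c_\ve(\beta)+j^{-2}.
\]
Along a subsequence, then, $T_j\to T\le-c_\ve'(\beta)$. Extend $v_j$ to $[0,T+1]$ by its final value, which adds at most $(T+1)/j$ to $\cA_\beta$.

Since $\|v_j(0)\|^2\le M(v_j(0))\le M_*$, the sequence is bounded in $H^1((0,T+1);L^2)$. A subsequence converges weakly to a path $v$, constant on $[T,T+1]$, and $v_j(z)\rightharpoonup v(z)$ for every $z$. By Lemma \ref{lsc}, $v(0)\in X_-(\beta)$ and $v(T)=v(T+1)\in X_+(\beta)$, so $T>0$. The same lemma, Fatou's lemma and the weak lower semicontinuity of $\int k$ give $\cA_\beta(v)\le c_\ve(\beta)$. It remains to trim $v|_{[0,T]}$ at level $\beta$.
\end{proof}

\subsection{The solution in the whole space}

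\begin{lemma}\label{solution}
Let $v$ be the path given by Lemma \ref{exist}. Its even, $2T$-periodic extension in $z$ is a smooth solution of \eqref{eqv} in $\R^d$.
\end{lemma}

\begin{proof}
Since the action is finite and $M$ is bounded along the path, $v\in H^1(\R^m\times(0,T))$.

\medskip\noindent{\bf Step 1.} \emph{The equation holds for $0<z<T$.}
Let $P\colon L^2\to X$ be truncation to $[0,1]$ followed by symmetric decreasing rearrangement. Neither operation increases $L^2$ distances or the Dirichlet integral (for the rearrangement see \cite[Theorem 3.5 and Lemma 7.17]{LL}), and both preserve $\int G(v)$. If $\zeta\in C_c^\infty(\R^m\times(0,T))$, then $P(v+t\zeta)$ is $\beta$-admissible, and so
\[
\cA_\beta(v)\le\cA_\beta(P(v+t\zeta))\le\cA_\beta(v+t\zeta).
\]
By lower semicontinuity, $V(v(z))-\beta$ has a positive minimum on each compact subset of $(0,T)$. Also $V(v+t\zeta)\ge V(v)-C|t|$ uniformly in $z$, because $\int\nabla_{x'}v\cdot\nabla_{x'}\zeta=-\int v\Delta_{x'}\zeta$ is bounded. For small $t$ we may thus drop the positive part in $\cA_\beta(v+t\zeta)$. Differentiating at $t=0$ gives \eqref{eqv} in the weak sense.

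\medskip\noindent{\bf Step 2.} \emph{We have $k=V-\beta$ a.e.}
For a bounded function $\psi(z)$, the change of time $d\tilde z=(1+t\psi)\,dz$ yields an admissible path with action
\[
\int_0^T\Big(\frac{k}{1+t\psi}+(1+t\psi)(V-\beta)\Big)dz .
\]
The derivative at $t=0$ vanishes for every $\psi$, which proves the claim.

\medskip\noindent{\bf Step 3.} \emph{The path starts and ends at rest.}
Let $K(t)=\int_0^tk=\int_0^t(V-\beta)$. Replace $v$ on $[0,t]$ by the affine path $\tilde v$ from $v(0)$ to $v(t)$. This does not increase $\int k$. Since $V+C\|\cdot\|^2$ is convex for some $C=C(\ve)$ and $V(v(0))\le\beta$,
\[
\big(V(\tilde v(z))-\beta\big)_+\le\frac zt\big(V(v(t))-\beta\big)+C\|v(t)-v(0)\|^2 .
\]
Here $\|v(t)-v(0)\|^2\le2tK(t)/\delta$. By minimality, for a.e.\ $t$,
\[
K(t)\le\tfrac t2K'(t)+Ct^2K(t).
\]
Thus $tK'\ge\frac32K$ for small $t$. So $t^{-3/2}K$ is nondecreasing near $0$, and $K(t)=\mathcal O(t^{3/2})$. Consequently $\frac1t\int_0^t\|v_z\|\,dz\le C(K(t)/t)^{1/2}\to0$. The same holds at $z=T$.

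\medskip
Now take any $\zeta\in C_c^\infty(\R^d)$, test the equation with $\zeta\min\{1,z/t,(T-z)/t\}$, and let $t\to0$. By Step 3 the terms containing the derivative of the cutoff disappear, and we get
\[
\int_0^T\!\!\int\big(\delta\nabla_x v\cdot\nabla_x\zeta+G'(v)\zeta\big)=0 .
\]
Hence the reflected function is a weak solution in $\R^d$. It takes values in $[0,1]$, where $G'$ is a polynomial, so it is smooth by elliptic regularity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Below, $o(1)$ refers to $\ve\to0$ and is uniform in $z,z_1,z_2$. Constants do not depend on $\ve$.

\medskip\noindent{\bf Step 1.} \emph{Choice of the level.}
By \eqref{quot}, $(c_0(b)-c_0(b+\eta))/\eta\to\int_{M_-}^{M_+}\theta'=T_\tau$ as $\eta\downarrow0$. We combine Lemma \ref{value} with Lebesgue's theorem on monotone functions. If $\eta_\ve\downarrow0$ slowly enough, they give
\[
\frac1{\eta_\ve}\int_b^{b+\eta_\ve}(-c_\ve')\,d\beta\le\frac{c_\ve(b)-c_\ve(b+\eta_\ve)}{\eta_\ve}\le T_\tau+o(1).
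\]
So for every small $\ve$ there is a point of differentiability $\beta_\ve\in(b,b+\eta_\ve)$ with $-c_\ve'(\beta_\ve)\le T_\tau+o(1)$. Let $v_\ve$ be the minimizer of Lemma \ref{exist} at this level, and $T_\ve$ its duration. By Lemma \ref{solution},
\[
u_{\tau,\ve}=a+A(2v_\ve-1)
\]
extends to a rotationally symmetric solution of \eqref{CH}, even and $2T_\ve$-periodic in $z$. Along $v_\ve$ we have $V>b$ on $(0,T_\ve)$, and
\begin{equation}\label{bounds}
T_\ve\le T_\tau+o(1),\qquad \cA_b(v_\ve)=c_\ve(\beta_\ve)+(\beta_\ve-b)T_\ve\le c_0(b)+o(1).
\end{equation}

\medskip\noindent{\bf Step 2.} \emph{The volumes of the cross sections converge.}
Let $\hat M(z)$ be the truncation of $M(v_\ve(z))$ to $[M_-,M_+]$. By \eqref{gap}, $\hat M(0)\to M_-$ and $\hat M(T_\ve)\to M_+$. For fixed $\beta\le b$ we have $L_\beta=L_b+b-\beta$, so \eqref{calib} gives
\begin{equation}\label{two}
\int_{z_1}^{z_2}L_b\,dz+(b-\beta)(z_2-z_1)\ge\int_{\hat M(z_1)}^{\hat M(z_2)}s_\beta\,dM-o(1),\qquad 0\le z_1\le z_2\le T_\ve.
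\end{equation}
Take first $\beta=b$, and apply this on $[0,z_1]$, $[z_1,z_2]$ and $[z_2,T_\ve]$. The three right sides add up to $c_0(b)-o(1)$. By \eqref{bounds}, each of the three inequalities is then an equality up to $o(1)$. In particular
\begin{equation}\label{equal}
\int_{z_1}^{z_2}L_b\,dz=\int_{\hat M(z_1)}^{\hat M(z_2)}s_b\,dM+o(1).
\end{equation}
Next take $\beta<b$, subtract \eqref{equal} from \eqref{two}, and divide by $b-\beta$. Letting $\ve\to0$ and then $\beta\uparrow b$, we obtain from \eqref{quot}
\[
z_2-z_1\ge\theta(\hat M(z_2))-\theta(\hat M(z_1))-o(1).
\]
On the intervals $[0,z]$ and $[z,T_\ve]$ this says that
\[
z+T_\tau-T_\ve-o(1)\le\theta(\hat M(z))\le z+o(1).
\]
Together with \eqref{bounds}, this yields
\begin{equation}\label{vol}
T_\ve\to T_\tau,\qquad \hat M(z)=M_\tau(z)+o(1)\quad\text{on }[0,T_\ve].
\end{equation}

\medskip\noindent{\bf Step 3.} \emph{Uniform convergence.}
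Let $w_\ve=\Phi(v_\ve)$. We have $|M'|\le E=L_b+M+b$ and $M(0)\le M_*$. By \eqref{bounds} and Gronwall's inequality, $M\le C$. Hence \eqref{MMineq}, \eqref{equal} and \eqref{vol} give
\begin{equation}\label{equi}
\|w_\ve(z_2)-w_\ve(z_1)\|_{L^1}\le\int_{z_1}^{z_2}E\,dz\le C(z_2-z_1)+o(1).
\end{equation}

Fix a small $\eta>0$. By \eqref{equi}, for small $\ve$ every interval of length $\eta$ in $[0,T_\ve]$ contains a point where $e\le C+1$. So each $z\in[0,T_\ve]$ lies within $3\eta$ of such a point $y\in[\eta,T_\tau-\eta]$. By \eqref{vol} the truncation is inactive at $y$, so $M(y)=M_\tau(y)+o(1)$. The set $B=\{w_\ve(y)>1/2\}$ is a centered ball, and by \eqref{MN}
\[
\|w_\ve(y)-\mathbf 1_B\|_{L^1}\le2\int w_\ve(y)\big(1-w_\ve(y)\big)=o(1).
\]
It follows that $B$ has volume $M_\tau(y)+o(1)$, and so $\|w_\ve(y)-\mathbf 1_{B_{\rho(y)}}\|_{L^1}=o(1)$. By \eqref{equi}, passing from $y$ to $z$ costs at most $C\eta+o(1)$. Since $\eta$ is arbitrary,
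\begin{equation}\label{L1}
\|w_\ve(z)-\mathbf 1_{B_{\rho(z)}}\|_{L^1}\to0
\end{equation}
uniformly for $z\in[0,T_\ve]$. Both $w_\ve$ and $\rho$ are even and periodic in $z$, and $T_\ve\to T_\tau$. Hence \eqref{L1} holds uniformly on every bounded interval.

Finally, let $0<\sigma<\min\rho$, and recall that $w_\ve$ is nonincreasing in $r$. For $r\ge\rho(z)+\sigma$, the value $w_\ve(r,z)$ is at most the mean of $w_\ve(z)$ over $B_{\rho(z)+\sigma}\setminus B_{\rho(z)}$. For $r\le\rho(z)-\sigma$, the value $1-w_\ve(r,z)$ is at most the mean of $1-w_\ve(z)$ over $B_{\rho(z)}\setminus B_{\rho(z)-\sigma}$. Both means tend to $0$ by \eqref{L1}. Since $\Phi$ is an increasing homeomorphism of $[0,1]$, $a\to0$ and $A\to1$, we conclude that $u_{\tau,\ve}\to\pm1$ uniformly on compact subsets of $\Omega_\tau^\pm$. \qed

\end{document}
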